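\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Sharp Mizohata--Takeuchi exponents for curves]{The sharp exponent in $L^r$ inequalities of Mizohata--Takeuchi-type for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a compact curve in $\R^n$ whose Serret--Frenet curvatures are bounded above and below, and let $r=\frac{n(n+1)}{n(n+1)-2}$. We show that
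\[
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim R^a\Big(\sup_H\int_Hw^r\Big)^{1/r}\int_\Gamma|g|^2\dd\lambda
\]
for every $a>a_n$, where $H$ runs over the hyperplanes normal to a tangent of $\Gamma$. The exponent $a_n$ is explicit, with $a_3=7/18$, $a_4=47/120$ and $a_n\to1/3$, and it is best possible for this class of curves in every dimension. Carbery, Li, Pang and Yung had proved the inequality for well-curved $C^{n+1}$ curves with an exponent of size about $n/2$. In place of decoupling we use a differentiability property of supermodular functions, which allows the planar Furstenberg set estimate to be applied to any two consecutive Serret--Frenet coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact piece of a hypersurface. The local Mizohata--Takeuchi problem asks by what power of $R$ the quantity $\int_{B_R}|\widehat{g\dd\sigma}|^2w$, with $\|g\|_{L^2(\Sigma)}=1$, can exceed the largest integral of $w$ along a line. For plane curves with continuous non-vanishing curvature the answer is $1/3$. The upper bound is due to Carbery, Iliopoulou and Wang \cite{CIW}. The lower bound is due to Cairo and Zhang \cite{CZ}, following Cairo's logarithmic counterexample \cite{Ca}. A small power is lost even for the parabola \cite{CFK}.

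For a curve $\Gamma\subset\R^n$ with arclength measure ${\rm d}\lambda$, the corresponding inequalities are
\begin{equation}\label{MT}
\int_{B_R}|\widehat{g\dd\lambda}|^2w\lesssim R^a\Big(\sup_H\int_Hw^r\dd\lambda_{n-1}\Big)^{1/r}\int_\Gamma|g|^2\dd\lambda .
\end{equation}
Here $w\ge0$ is arbitrary, and $H$ ranges over the hyperplanes whose normal is parallel to some tangent of $\Gamma$. Carbery, Li, Pang and Yung \cite[Theorem 1.1]{CLPY} proved \eqref{MT} for well-curved $C^{n+1}$ curves, that is, those with $|\Gamma'\wedge\dots\wedge\Gamma^{(n)}|\gtrsim1$, when
\[
r=r_n:=\frac{n(n+1)}{n(n+1)-2},\qquad a>\frac{n-3}2+\frac2n-\frac2{n^2(n+1)}.
\]
They left open whether this is sharp for $n\ge3$. Subsequent progress concerns the weaker inequality with $r=1$. Roy \cite{Roy} obtained it with $a>2/5$ for the moment curve in $\R^3$, and remarked that a $TT^*$ argument gives $a>1/2$ in all dimensions.

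We determine the best exponent for the natural $n$-dimensional analogue of the planar class above. Call a compact unit speed curve $\Gamma$ a \emph{Frenet curve} if it has a Lipschitz orthonormal frame $\be_1,\dots,\be_n$ with
\begin{equation}\label{frenet}
\Gamma'=\be_1,\qquad \be_k'=\kappa_k\be_{k+1}-\kappa_{k-1}\be_{k-1}\quad\text{a.e.},
\end{equation}
where $\kappa_0=\kappa_n=0$ and $\kappa_1,\dots,\kappa_{n-1}$ lie between two positive constants. Every well-curved $C^{n+1}$ curve is a Frenet curve.

\begin{theorem}\label{main}
Let $n\ge2$, let $\Gamma$ be a Frenet curve in $\R^n$, and let $r_n\le r<\infty$. Then \eqref{MT} holds for every $a>a(n,r)$, where
\[
a(n,r)=\frac{n-1}{r'}+\max_{d\in\{2,\dots,n\}}\frac{d-2}d\Big(\frac13-\frac{d-1}{2r'}\Big).
\]
\end{theorem}

The exponents $a_n=a(n,r_n)$ tend to $1/3$. They compare with the earlier ones as follows.
\[
\begin{array}{c|ccccc}
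n&2&3&4&5&6\\ \hline
\text{\cite{CLPY}}&1/3&11/18&39/40&104/75&115/63\\
a_n&1/3&7/18&47/120&29/75&8/21
\end{array}
\]
One step of the proof gives a companion result for $r=1$.

\begin{theorem}\label{companion}
For every Frenet curve in $\R^n$, inequality \eqref{MT} holds with $r=1$ and any $a>1/3$.
\end{theorem}

Neither exponent can be lowered.

\begin{theorem}\label{sharp}
For each $n\ge2$ there is a Frenet curve in $\R^n$, with continuous curvatures, for which \eqref{MT} fails whenever $1\le r<\infty$ and $a<\max\{a(n,r),1/3\}$.
\end{theorem}

\begin{rem}
The curve in Theorem~\ref{sharp} is only guaranteed to be $C^2$, like the planar curves of \cite{CZ} from which it is built. We do not determine the best exponent at $r=r_n$ for the moment curve itself; see Remark~\ref{smooth}. We also leave open the best exponent for $1<r<r_n$ when $n\ge3$.
\end{rem}

We follow the growth of the square function from arcs of length $R^{-1/2}$ up to the whole curve. This is in the spirit of the high/low method of Guth, Maldague and Wang \cite{GMW}, a form of which is also used in \cite{Roy}. The difficulty for $n\ge3$ is that the graphs of the functions $t\mapsto x\cdot\Gamma'(t)$ can be tangent to high order; compare the work of Zahl \cite{Za}. We record the behaviour of a putative counterexample at all scales in a branching function. This device is borrowed from fractal and incidence geometry \cite{KS,OS}, and in particular from the use of submodular branching functions on phase space by Cohen, Pohoata and Zakharov \cite{CPZ}. Tangencies correspond to a two-dimensional set of parameters, and Lemma~\ref{blowup} shows that the branching function has no corner at almost any point of that set. The Furstenberg set estimate of Ren and Wang \cite{RW} can then be applied, and it is the only deep input to the upper bounds.

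Section~\ref{sec:branch} introduces the branching function, and Section~\ref{sec:cons} derives estimates for it. Theorems~\ref{main} and~\ref{companion} are deduced in Section~\ref{sec:app}, and Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}. The proofs of the three propositions of Section~\ref{sec:branch} are collected in Section~\ref{sec:details}.

\section{Branching functions for curves}\label{sec:branch}

After subdividing and dilating, we may assume that $\Gamma$ is defined on $[0,1]$, that $\kappa_k\le1$, and that $\be_1(t)\cdot\be_1(t')\ge1/2$ for all $t,t'$. Write $e(z)=e^{-2\pi iz}$. For an interval $\tau$ let
\[
A(\tau,x)=\sup_{I\subset\tau}\Big|\int_Ig(t)e(x\cdot\Gamma(t))\dd t\Big|,
\]
where $I$ runs over intervals. Integration by parts gives
\begin{equation}\label{stable}
A(\tau,x+z)\le\Big(1+2\pi\int_\tau|z\cdot\be_1|\Big)A(\tau,x).
\end{equation}
For $X\subset\Z^n$ put $\mathcal S(X)=\sup_{t,\xi}\#\{x\in X:|x\cdot\be_1(t)-\xi|\le1\}$. We consider a sequence of triples $(R,X,g)$ with
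\begin{equation}\label{data}
R\to\infty,\qquad X\subset\Z^n\cap B(0,R),\qquad\|g\|_2=1,\qquad\sum_{x\in X}A([0,1],x)^2\ge1 .
\end{equation}
Let $N\to\infty$ sufficiently slowly along the sequence. Enlarging $R$ by a factor $R^{o(1)}$, we assume that $R=L^{2N}$ with $L$ an integer.

\subsection{The branching function}
For the moment let $s\in[0,\half]$ and the coordinates of $y\in[0,\infty)^n$ be multiples of $1/2N$. Divide $[0,1]$ into intervals $\tau$ of length $R^{-s}$, with left endpoints $t_\tau$. The \emph{$(y,\tau)$-boxes} are the level sets of the map
\[
x\mapsto\big(\lfloor R^{-y_k}x\cdot\be_k(t_\tau)\rfloor\big)_{k=1}^n .
\]
A \emph{flag} is a pair $(x,\theta)$, where $x\in X$ and $\theta$ is one of the intervals of length $R^{-1/2}$. Given a set of flags, let $\cP(y,s)$ be its partition according to the interval $\tau\supset\theta$ of length $R^{-s}$ and the $(y,\tau)$-box containing $x$.

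Iterating \eqref{frenet} gives $|\be_j(t)\cdot\be_k(t')|\lesssim|t-t'|^{|j-k|}$. So if $|y_{k+1}-y_k|\le s$ for all $k$, the $(y,\tau)$-boxes and the $(y,\tau')$-boxes have comparable shapes for every $\tau'\subset\tau$. We call a real pair $(y,s)$ \emph{admissible} if it satisfies this condition or if $s=\half$.

We write $\bu_k$ for the coordinate vectors in $y$-space. The symbols $\le$, $\wedge$, $\vee$ are understood coordinatewise. For a function $f$ of one variable, $f(p,q)$ means $f(q)-f(p)$. Finally, put
\[
\ell(s,v)=(v,v+s,\dots,v+(n-1)s),\qquad c(s)=\ell(s,s).
\]
Thus $c(s)$ describes the plank dual to an arc of length $R^{-s}$.

\begin{prop}\label{profile}
Along a subsequence we have $\mathcal S(X)=R^{\beta+o(1)}$ for some $\beta$, and there are sets $\Omega$ of flags and a function $E$ on the admissible pairs such that every part of $\cP(y,s)$ has $R^{E(y,s)+o(1)}$ elements, uniformly in $(y,s)$. There is also a non-decreasing $1$-Lipschitz function $G$ on $[0,\half]$, with $G(0)=0$, such that the following hold. Put
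\[
F(y)=E(y,\half),\qquad\Psi(s)=G(s)+F(c(s))-s,\qquad Q=\Psi(\half).
\]
All pairs below are assumed to be admissible.
\begin{itemize}
\item[(B1)] $E$ is non-decreasing in $y$, non-increasing in $s$, and $1$-Lipschitz in each variable. It is jointly Lipschitz where $|y_{k+1}-y_k|\le s$ for all $k$. Also $F(0)=0$ and $F(y)=F(y\wedge(1,\dots,1))$.
\item[(B2)] For $z\ge0$, the increment $E(y+z,s)-E(y,s)$ does not decrease if we lower $s$, or if we raise coordinates of $y$ at which $z$ vanishes.
\item[(B3)] $E(0,s)-E(0,s')\ge G(s,s')$ for $s\le s'$.
\item[(B4)] $E(c(v)+(v'-v)\bu_1,v')-E(c(v),v')\le v'-v-G(v,v')$ for $v\le v'\le\half$.
\item[(B5)] If $0=y^0\le y^1\le\dots\le y^l$ and $s_1\le\dots\le s_l$, then
\[
\sum_{i=1}^l\big(E(y^i,s_i)-E(y^{i-1},s_i)\big)\le\beta+y_1^l .
\]
\item[(B6)] $\sum_{x\in X}A([0,1],x)^2\le R^{Q+o(1)}$.
\end{itemize}
\end{prop}

The function $G$ measures the growth of the square function along the arcs selected by $\Omega$. Part of this growth may come merely from the dependence of the selection on $x$. The next result isolates the remainder.

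\begin{prop}\label{growth}
There is a Lipschitz function $m$ on $[0,\half]$, with $m(0)=0$ and $0\le\mu:=m'\le G'$, which has the following properties. If $0<u\le s\le v\le\half-u$, then
\begin{equation}\label{early}
E(\ell(s,v)+u\bu_1,s)-E(\ell(s,v),s)\le u-m(v,v+u).
\end{equation}
If $(y,p)$ is admissible and $c(p)\le y\le y'$, then
\begin{equation}\label{mass}
G(p)-m(p)+E(y,p)-E(0,p)+F(y')-F(y)\le\beta+y_1' .
\end{equation}
\end{prop}

We extend $m$ by setting $\mu=0$ beyond $\half$, and we put
\[
J(p)=Q-\beta-m(p).
\]
Taking $y=y'=c(p)$ in \eqref{mass} and using (B2) gives the first of the inequalities
\begin{equation}\label{basic}
\Psi(p)\le\beta+m(p),\qquad J(p)\le m(p,\half).
\end{equation}
The second follows from the first at $p=\half$.

\subsection{An inequality between consecutive coordinates}
A \emph{blow-up} of a Lipschitz function $f$ at $\xi$ is a locally uniform limit of $\eta^{-1}(f(\xi+\eta\,\cdot)-f(\xi))$ along some sequence $\eta\downarrow0$.

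\begin{prop}\label{link}
Fix $2\le k\le n$ and numbers $y_{k+1},\dots,y_n\ge0$. Put $y_j=v+(j-1)s$ for $j\le k$. Consider those $(s,v)$ with $0<s<\min\{v,\half\}$ and $|y_{j+1}-y_j|<s$ for $k\le j<n$. For almost every such $(s,v)$, each blow-up of $E$ at $(y,s)$ in the variables $y_1,\dots,y_k,s$ is linear. Moreover the coefficients $h_j$ of $y_j$ satisfy $h_1\le1-\mu(v)$ and, for $j<k$,
\begin{equation}\label{linkineq}
h_j\ge\min\{1,h_{j+1}+G'(s)\}\quad\text{whenever }h_{j+1}>0\text{ and }G'(s)>0 .
\end{equation}
\end{prop}

We call $(s,v)$ \emph{regular} if these conclusions hold and $G'(s)$, $\mu(s)$, $\mu(v)$ exist. Unless stated otherwise, the term refers to the case $k=n$.

\section{Consequences for the growth of the branching function}\label{sec:cons}

By (B2) and (B4),
\begin{equation}\label{first}
F(y+(v'-v)\bu_1)-F(y)\le v'-v-G(v,v')\quad\text{if }y\le c(v)\text{ and }y_1=v\le v'\le\half .
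\end{equation}
We regard $s$ as the horizontal coordinate and $v$ as the vertical one. On almost every horizontal or vertical line, almost every point with $0<s<v<\half$ is regular. We call such lines \emph{regular} too.

\begin{lemma}\label{path}
Let $(s,v)$ increase along a horizontal, vertical or diagonal segment in the triangle $0\le s\le v\le\half$. Let $y=\ell(s,v)\wedge\bar y$, with $\bar y$ fixed. Put $\rho=\min\{1,\mu(s)+\mu(v)\}$ if $(s,v)$ is regular and $\mu(s)\mu(v)>0$, and put $\rho=0$ otherwise. Then almost everywhere on the segment
\[
{\rm d}F(y)\le(1-G'(v))\dd y_1+(1-\rho)\sum_{k\ge2}{\rm d}y_k .
\]
\end{lemma}

\begin{proof}
In a step of length $\eta$, first raise $y_1$ and use \eqref{first}. Then raise the other moving coordinates. By (B2), this second increment is at most the corresponding increment of $E(\cdot,s+C\eta)$ near $\ell(s,v)$. If $\rho=0$, use (B1). Otherwise $h_1\le1-\mu(v)<1$, and \eqref{linkineq} gives inductively $h_k\le(h_{k-1}-\mu(s))_+\le1-\rho$ for $k\ge2$.
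\end{proof}

The first consequence takes the place of decoupling.

\begin{cor}\label{dec}
Let $0\le p<q\le\half$ and $2\le d\le n$, and let $y_k\le kp$ for $k>d$. Then
\begin{multline*}
F(q,\dots,dq,y_{d+1},\dots,y_n)-F(p,\dots,dp,y_{d+1},\dots,y_n)\\
\le q-p-G(p,q)+(2+\dots+d)\big(q-p-m(p,q)\big).
\end{multline*}
\end{cor}

\begin{proof}
If $m(p,q)=0$, follow the diagonal. Otherwise choose $s_1<s_2$ in $(p,q)$ with $\mu(s_1),\mu(s_2)>0$, with the lines $s=s_1$ and $v=s_2$ regular, and with $m(s_1,s_2)$ as close to $m(p,q)$ as we please. Apply Lemma~\ref{path} along the polygon with vertices $(p,p)$, $(s_1,s_1)$, $(s_1,s_2)$, $(s_2,s_2)$, $(q,q)$. For $2\le k\le d$, the $k$th coordinate saves at least $m(s_1,s_2)$ on the vertical side and at least $(k-1)m(s_1,s_2)$ on the horizontal side.
\end{proof}

We shall need to do better than this by a factor of about $3/2$. Introduce the convex function
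\[
V(s)=\sum_{k=2}^n(1-ks)_+ .
\]
When the density of $m$ is at most $\half$, we imitate Schnirelmann's proof of his inequality for the density of a sumset.

\begin{prop}\label{sparse}
Let $1/n\le p<q\le\half$, $d=q-p$ and $0\le\alpha\le\half$. Suppose that $m(p,s)\ge\alpha(s-p)$ for $p\le s\le\half$. Then
\[
\Psi(p,q)\le V(p)-V(q-\tfrac32\alpha d)+\alpha d .
\]
\end{prop}

\begin{proof}
For $\alpha=0$, apply Lemma~\ref{path} on the diagonal with $\bar y=(1,\dots,1)$. Now let $\alpha>0$. Put
\[
b=\half-p,\qquad\bar y=c(q)\wedge(1,\dots,1),\qquad L_k=\min\{1,kq\}-\min\{1,kp\}.
\]
For $p\le v\le1$ let $n(v)=\#\{k\ge2:L_k>v-p\}$, and define the Lipschitz function
\[
D(v)=\int_p^vn(u)\dd u+\int_p^{\min\{v,q\}}(1-G')-F(\ell(p,v)\wedge\bar y)+F(c(p)).
\]
Then $D(p)=0$ and $D(1)=V(p)-V(q)-\Psi(p,q)$.

There are regular vertical lines with $s$ arbitrarily close to $p$ and $\mu(s)\ge\alpha$. Integrate Lemma~\ref{path} over segments of these lines and let $s\downarrow p$. This gives
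\begin{equation}\label{vert}
D'(v)\ge\big(\alpha+(1-\alpha)\mu(v)\big)n(v)\quad\text{for a.e.\ }v\text{ with }\mu(v)>0 .
\end{equation}

Let $Z$ be the support of the measure ${\rm d}m$ on $[p,\half]$, and note that $p\in Z$. For $v\in Z$ and $v<v'\le1$ put $l_k=|[v-p,v'-p]\cap[0,L_k]|$. We claim that
\begin{equation}\label{horiz}
D(v,v')\ge\sum_{k\ge2}(k-1)\,m\Big(p,\min\Big\{v,p+\frac{l_k}{k-1}\Big\}\Big).
\end{equation}
By continuity we may assume that $\mu(v)>0$ and that the horizontal line at height $v$ is regular. Apply Lemma~\ref{path}, with $\ell(p,v')\wedge\bar y$ in place of $\bar y$, from $(p,v)$ to $(v,v)$ and then along the diagonal to $(\half,\half)$. On the first segment the $k$th coordinate moves at speed $k-1$ until $s=p+l_k/(k-1)$, and \eqref{horiz} follows.

Letting $v'\downarrow v$ shows that $D'(v)\ge\alpha n(v)$ a.e.\ on $Z$. If $(v,v')$ is an interval complementary to $Z$, then $m$ is constant on it, so the $k$th term in \eqref{horiz} is at least $\alpha\min\{l_k,(k-1)b\}$. This equals $\alpha l_k$ unless $k=2$, the interval is the last one, and $l_2>b$.

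We add these bounds, using \eqref{vert} where $\mu>0$. Each $k\ge3$ contributes at least $\alpha L_k+\half\alpha\min\{L_k,b\}$ to $D(1)$. The index $k=2$ contributes at least $\alpha L_2=2\alpha d$; in the exceptional case just mentioned this holds because it contributes at least $m(p,\half)+\alpha b\ge2\alpha b$. Therefore
\[
D(1)+\alpha d\ge\tfrac32\alpha\big(V(p)-V(q)\big)-\half\alpha\sum_{k\ge3}T_k,
\]
where $T_k=(L_k-b)_+=\min\{kd-b,\half-(k-1)p\}_+$. By convexity,
\[
V(q-\tfrac32\alpha d)-V(q)\le2\alpha\big(V(p+d/4)-V(q)\big).
\]
It therefore remains to prove that
\begin{equation}\label{num}
\sum_{k\ge3}T_k\le3V(p)+V(q)-4V(p+d/4)=\sum_{j=2}^n\Theta_j,\qquad\Theta_j=\min\{jq-1,3(1-jp)\}_+ .
\end{equation}

Let $T_k>0$. If $(2k+1)p\le1$, comparing the two minima entry by entry gives $\Theta_{2k}\ge2T_k$. If $(2k+1)p>1$, we use $3(1-(2k-2)p)\ge6T_k$ and the identity
\[
(2k-2)q-1=\frac{2k-2}k(kd-b)+\frac{2(k-1)^2p-1}k .
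\]
The last fraction is non-negative. For $k\ge4$ it is at least $2T_k/k$, because $k(k-1)p\ge1$. So $\Theta_{2k-2}\ge2T_k$ if $k\ge4$, and $\Theta_4\ge T_3$ if $k=3$. Each index $j$ is used at most twice, and $j=4$ at most once. Every index used satisfies $j<1/p\le n$. This proves \eqref{num}.
\end{proof}

When the density exceeds $\half$ we argue differently. A tangency of high order forces many distinct values of the lower coordinates, and the slab bound \eqref{mass} leaves little room for these.

\begin{prop}\label{dense}
Let $0\le p<\half$, and suppose that $m(p,s)>\half(s-p)$ for $p<s\le\half$. Put
\[
\varphi(\Lambda)=2\int_p^{\min\{p+\Lambda/2,\,1/2\}}(1-\mu).
\]
If $\Lambda_0\ge0$ and $\varphi(\Lambda_0)<J(p)$, then
\[
\Psi(p,\half)\le\varphi(1)+\sum_{k=3}^n(1-kp-\Lambda_0)_+ .
\]
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$. Let $(s^*,y^*)$ maximise
\[
F(y)+G(s)-3s+2m(s)-\epsilon\sum_ky_k
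\]
subject to $p\le s\le\half$, $y_1=s$, $y_2=2s$, and $kp\le y_k\le\min\{ks,kp+\Lambda_0\}$ for $k\ge3$. If $s^*=p$, then $y^*=c(p)$. Comparing with $s=\half$ and the largest permitted $y$, and using (B1), we obtain the conclusion up to $O(\epsilon)$. So it suffices to show that $s^*>p$ implies $J(p)\le\varphi(\Lambda_0)+O(\epsilon)$.

Suppose that $d=s^*-p>0$. Then $y_k^*=ks^*$ for some $k\ge3$, since otherwise Corollary~\ref{dec} shows that a slightly smaller $s$ does better. For $p\le s\le s^*$ put
\[
v(s)=\max_k\big(y_k^*-(k-1)s\big),\qquad Y(s)=\bigwedge_{p\le s'\le s}\ell(s',v(s')).
\]
The pair $(Y(s),s)$ is admissible, $Y(s)\ge y^*$, and $v(s^*)=s^*$. Away from finitely many points the maximum is attained at a single index $k(s)\ge3$, which is non-increasing in $s$. Let
\[
\Lambda=v(p)-p=\int_p^{s^*}k(s)\dd s\in[3d,\Lambda_0],\qquad B=Y(p)=\ell(p,p+\Lambda).
\]
We claim that
\begin{align}
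E(B,p)-E(0,p)&\ge F(y^*)+\int_p^{s^*}(2k(s)-3)G'(s)\dd s,\label{pass}\\
\int_p^{s^*}(k(s)-1)\mu(s)\dd s&\le\Lambda-d-m(s^*,p+\Lambda).\label{room}
\end{align}

Consider a compact subinterval of an open interval on which $k(s)=k$. There $Y_j(s)=y_k^*-(k-j)s$ for $j\le k$. The $Y_j$ with $j\ge k$ are constant, with consecutive differences less than $s$. For small $u>0$, the vector $Y^u(s)=Y(s)-u(\bu_1+\dots+\bu_k)$ therefore has the form considered in Proposition~\ref{link}, with $v=v(s)-u$. It dominates $y^*-u\bu_k$ and has the same $k$th coordinate.

Since $y_k^*>kp$, maximality gives $F(y^*)-F(y^*-u\bu_k)\ge\epsilon u$ for small $u$. So the derivative of the left side is positive on a set of positive measure in every neighbourhood of $0$. By Fubini's theorem there are arbitrarily small $u$ in this set for which $(s,v(s)-u)$ is regular, for the present $k$ and fixed coordinates, at almost every $s$. At such points (B2) gives $h_k>0$. Then \eqref{linkineq} gives $h_j\ge G'(s)$ for all $j<k$. Hence $\mu(s)\le h_1\le1-\mu(v(s)-u)$, and by (B2) again
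\[
-\frac{\rm d}{{\rm d}s}\big(E(Y^u(s),s)-E(0,s)\big)\ge\sum_{j<k}(k-j)h_j\ge(2k-3)G'(s).
\]
Integrate these inequalities, let $u\to0$, and exhaust $[p,s^*]$ by such subintervals. Since $E(Y(s^*),s^*)-E(0,s^*)\ge F(y^*)$, we obtain \eqref{pass} and \eqref{room}.

By the hypothesis on $m$, we have $\int_p^{s^*}f\mu\ge\half\int_p^{s^*}f$ for every non-negative non-increasing $f$. Taking $f=k-2$ in \eqref{room} gives $m(p,p+\Lambda)\le\Lambda/2$. The hypothesis then forces $p+\Lambda>\half$. Taking $f=k-3$ in \eqref{pass} gives
\begin{equation}\label{one}
E(B,p)-E(0,p)\ge F(y^*)+G(p,s^*)+2m(p,s^*)+\Lambda-3d .
\end{equation}

Let $C=c(\half)$. Apply \eqref{mass} with $y=B$ and $y'=B\vee C$, so that $y'_1=p+\Lambda$. By (B2) we get
\begin{equation}\label{two}
G(p)-m(p)+E(B,p)-E(0,p)+F(C)-F(B\wedge C)\le\beta+p+\Lambda .
\end{equation}
Put $s'=\min\{p+\Lambda/2,\half\}$. The vectors $B\wedge C$ and $B\wedge c(s')$ differ at most in the first coordinate, and $(s',B\wedge c(s'))$ competes in our maximisation. So \eqref{first} and maximality give
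\begin{equation}\label{three}
F(B\wedge C)\le F(y^*)+\half-s^*-G(s^*,\half)+2\int_{s^*}^{s'}(1-\mu)+O(\epsilon).
\end{equation}
Insert \eqref{one}, \eqref{three} and $F(C)=Q-G(\half)+\half$ into \eqref{two}. The terms involving $G$ and $F(y^*)$ cancel, leaving
\[
J(p)\le2\int_p^{s'}(1-\mu)+O(\epsilon)=\varphi(\Lambda)+O(\epsilon)\le\varphi(\Lambda_0)+O(\epsilon).\qedhere
\]
\end{proof}

\section{Application to the weighted inequalities}\label{sec:app}

By modulating $g$ we may centre $B_R$ at the origin. Normalise $\|g\|_2=1$ and $\sup_H\int_Hw^r=1$. For $x\in\Z^n$ let $w_x$ be the integral of $w$ over $B_R\cap(x+[0,1]^n)$. On this cube $|\widehat{g\dd\lambda}|\lesssim A([0,1],x)$, by \eqref{stable}. H\"older's inequality shows that the set $X$ on which $w_x\sim\gamma$ satisfies $\mathcal S(X)\lesssim\gamma^{-r}$. The cubes with $w_x\le R^{-n}$ contribute $O(1)$, and only $O(\log R)$ dyadic values of $\gamma$ remain.

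Hence, if \eqref{MT} fails for some $a>a_0\ge0$, there is a sequence \eqref{data} with
\[
\sum_{x\in X}A([0,1],x)^2\ge R^{(a+a_0)/2}\mathcal S(X)^{1/r}.
\]
By (B6), this is excluded once we show that $Q\le a_0+\beta/r$ for every such sequence.

\begin{proof}[Proof of Theorem~\ref{companion}]
We prove that
\begin{equation}\label{third}
J(s)\le\frac{1-2s}3\qquad(0\le s\le\half).
\end{equation}
The case $s=0$ is the required bound $Q\le\frac13+\beta$.

It is enough to prove \eqref{third} at a point $p$ minimising $m(p)-\frac23p$ over $[s,\half]$. If $p=\half$, it follows from \eqref{basic}. Otherwise $m(p,s')\ge\frac23(s'-p)$ for $p\le s'\le\half$. So Proposition~\ref{dense} applies, and $\varphi(1)\le(1-2p)/3$. If $J(p)>\varphi(1)$, that proposition with $\Lambda_0=1$, together with \eqref{basic}, gives
\[
Q\le\Psi(p)+\varphi(1)<\beta+m(p)+J(p)=Q,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
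Put
\[
\omega(s)=\frac{1-2s}3-\frac{V(s)}{r'},\qquad\bar\omega(p)=\max_{[p,1/2]}\omega\ge0 .
\]
The function $\omega$ is concave and piecewise linear, with corners at the points $1/d$, and $V(1/d)=(d-1)(d-2)/2d$ for $2\le d\le n$. Thus $a(n,r)=(n-1)/r'+\bar\omega(1/n)$. Concavity also gives
\begin{equation}\label{conc}
\omega(z)-\omega(q)\le\bar\omega(p)-\bar\omega(q)\qquad(p\le z\le q).
\end{equation}
Define
\[
U(p)=m(p)-\frac{V(0)-V(p)-\Psi(p)+m(p)}{r'}+\bar\omega(p).
\]
Corollary~\ref{dec} with $d=n$ shows that at $p=1/n$ the numerator is at least $\half n(n+1)m(p)$. Since $r'\le\half n(n+1)$, we have $U(1/n)\le\bar\omega(1/n)$.

Given $\epsilon>0$, let $p$ be the largest point of $[1/n,\half]$ with $U(p)\le\bar\omega(1/n)+\epsilon p$. Write $J=J(p)$. It suffices to prove
\begin{equation}\label{goal}
J-\frac{V(p)-\Psi(p,\half)+J}{r'}\le\bar\omega(p).
\end{equation}
Indeed, adding $U(p)-\bar\omega(p)$ to both sides gives $Q-\beta/r-(n-1)/r'\le U(p)\le\bar\omega(1/n)+\epsilon$.

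If $J\le0$, then \eqref{goal} holds because $\Psi(p,\half)\le V(p)$. So let $J>0$. By \eqref{basic} we then have $p<\half$. Put $b=\half-p$ and
\[
\alpha=\inf_{p<s\le1/2}\frac{m(p,s)}{s-p}.
\]
Suppose that $\alpha\le\half$, and choose $q>p$ with $m(p,q)\le(\alpha+\epsilon)(q-p)$. Proposition~\ref{sparse} and \eqref{conc}, with $z=q-\frac32\alpha(q-p)$, give $U(q)\le U(p)+\epsilon(q-p)$. This contradicts the choice of $p$. Hence $\alpha>\half$.

Now let $z=(1-3J)/2$, which lies in $[p,\half]$ by \eqref{third}. As $\omega(z)\le\bar\omega(p)$, inequality \eqref{goal} will follow from
\begin{equation}\label{goal2}
\Psi(p,\half)\le V(p)-V(z)+J .
\end{equation}
If $J\le b/2$, this is Proposition~\ref{sparse} with $q=\half$ and with $J/b$ in place of $\alpha$.

Suppose that $J>b/2$, so that $d:=z-p=b-\frac32J\le b/4$. By \eqref{third}, $m(p,s)\ge\frac23(s-z)$ for $p\le s\le\half$. Therefore
\[
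\varphi(\Lambda)\le\min\Big\{\frac\Lambda2,\frac{\Lambda+4d}3\Big\}\qquad(0\le\Lambda\le2b).
\]
It follows that $\varphi(\Lambda_0)<J$ whenever $\Lambda_0<2b-\zeta$, where $\zeta=\min\{6d,(2b+4d)/3\}$. Also $\varphi(1)\le2b-2J=J+2d$, by \eqref{basic}. Proposition~\ref{dense} now gives
\[
\Psi(p,\half)\le J+2d+\sum_{k\ge3}\big(\zeta-(k-2)p\big)_+ .
\]
Observe that $\zeta\le b$, $\zeta\le3d+\frac37b$, $\zeta\le4d+\frac27b$ and $\zeta\le6d$. Take $i=0$ if $p\ge\frac3{20}$, take $i=1$ if $\frac19\le p<\frac3{20}$, and take $i=3$ if $p<\frac19$. In each case, for all $k\ge3$,
\[
\zeta-(k-2)p\le\min\{(k+i)d,\,1-(k+i)p\}.
\]
When the left side is positive, this forces $k+i<1/p\le n$. Since
\[
V(p)-V(z)=2d+\sum_{k=3}^n\min\{kd,(1-kp)_+\},
\]
we obtain \eqref{goal2}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We use the case $n=k=2$ of \cite[Theorem 1.3]{CZ}, in the following form. There are $C^2$ functions $\phi$ on $[0,1]$, with $\phi(0)=\phi'(0)=0$ and $\|\phi''-1\|_\infty$ arbitrarily small, which have this property. For each $\epsilon>0$ and all large $\rho$ there is a weight $w$ on $B_\rho\subset\R^2$, of mass at most $1$ on every unit tube, such that the operator
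\[
Tf(z)=\int_0^1f(u)e(z_1u+z_2\phi(u))\dd u
\]
from $L^2[0,1]$ to $L^2(w)$ satisfies $\|T\|^2\ge\rho^{1/3-\epsilon}$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take such functions $\phi_j$, $j\ge1$, with $|\phi_j''-1|\le2^{-j}$, and a sequence $s_j$ which is dense in $(0,\half)$. Then choose $R_j$ increasing so fast that $\delta_j=R_j^{-s_j}\le2^{-j-1}$, and that the above property holds for $\phi_j$ with $\epsilon=1/j$ and $\rho=R_j\delta_j^2$. Let $t_j=2^{-j}$ and $I_j=[t_j,t_j+\delta_j]$.

Define $\vartheta$ by $\vartheta(0)=0$ and $\vartheta'(t_j+\delta_ju)=\phi_j''(u)$ on $I_j$, with $\vartheta'(0)=\vartheta'(1)=1$ and $\vartheta'$ affine on the remaining intervals. Then $\vartheta'$ is continuous and lies in $[\half,\frac32]$. Let
\[
\Gamma'(t)=(1,\vartheta(t),\dots,\vartheta(t)^{n-1}).
\]
The Serret--Frenet frame of the curve $(u,u^2/2,\dots,u^n/n)$ at $u=\vartheta(t)$ is a frame for $\Gamma$. So, once parametrised by arclength, $\Gamma$ is a Frenet curve with continuous curvatures.

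Fix $j$, and drop it from $\phi_j$, $s_j$, $R_j$ and $\delta_j$. After a bounded unimodular change of the variable $x$, we have $x\cdot\Gamma'(t)=\sum_kx_k(\vartheta(t)-\vartheta(t_j))^{k-1}$. Hence
\[
x\cdot\big(\Gamma(t_j+\delta u)-\Gamma(t_j)\big)=\delta x_1u+\delta^2x_2\phi(u)+O\Big(\sum_{k\ge3}\delta^k|x_k|\Big),\qquad0\le u\le1 .
\]
For a small constant $c_0$ let $\widetilde w=w*1_{B(0,c_0)}$. This function is bounded and has bounded line integrals. Put
\[
W(x)=\widetilde w(\delta x_1,\delta^2x_2)\prod_{k\ge3}1_{\{|x_k|\le c_0\min(R,\delta^{-k})\}},\qquad P=\prod_{k=2}^n\min(R,\delta^{-k})=R^{n-1-V(s)} .
\]
The weight $W$ is supported in a ball of radius $O(R)$. Every hyperplane $H$ in \eqref{MT} is a graph of bounded slope over $(x_2,\dots,x_n)$. Integrating in $x_2$ first, we find that $\int_HW^r\lesssim P$.

Choose $f$ of norm $1$ with $\|Tf\|\ge\frac34\|T\|$. Then $\|T(f\psi)\|\ge\half\|T\|$ whenever $|\psi-1|\le\frac14$. Let $g\dd\lambda=\delta^{-1/2}f((t-t_j)/\delta)\dd t$ on $I_j$, and let $g=0$ elsewhere, so that $\|g\|_2\sim1$. The error term in the phase and the translations in $\widetilde w$ only multiply $f$ by such a function $\psi$. Therefore
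\[
\int|\widehat{g\dd\lambda}|^2W\gtrsim P\|T\|^2\ge PR^{(1-2s)(1/3-1/j)} .
\]
Letting $j\to\infty$, we see that \eqref{MT} requires
\[
a\ge\max_{0\le s\le1/2}\Big(\frac{1-2s}3+\frac{n-1-V(s)}{r'}\Big)=\max\{a(n,r),\tfrac13\}.\qedhere
\]
\end{proof}

\begin{rem}\label{smooth}
The same construction can be run with $\phi(u)=u^2/2$ and any planar weight. For $n\ge3$ and $r=r_n$ the last maximum is attained at some $s<\half$. Thus any exponent below $a_n$ for the moment curve would yield an exponent below $1/3$ for the parabola in the inequality of \cite{CIW}, with the supremum taken over all tubes.
\end{rem}

\section{Appendix: The postponed proofs}\label{sec:details}

\subsection{Proof of Proposition~\ref{profile}}
We begin with a form of the large sieve.

\begin{lemma}\label{sieve}
Divide an interval $\tau$ into $M\ge2$ equal intervals $\tau'$, and let $x_i=x_0+i|\tau|^{-1}\be_1(t_\tau)$. Then
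\[
\sum_{|i|\le CM}A(\tau,x_i)^2\lesssim_CM(\log M)^2\sum_{\tau'}A(\tau',x_0)^2 .
\]
\end{lemma}

\begin{proof}
A subinterval of $\tau$ is a union of $O(\log M)$ dyadic blocks of intervals $\tau'$ and at most two pieces of such intervals. The pieces are acceptable, since $A(\tau',x_i)\lesssim A(\tau',x_0)$ by \eqref{stable}.

It remains to show that the integrals over a fixed block have square sum in $i$ at most a constant times $M\sum A(\tau',x_0)^2$, the sum being over that block. Let $\psi(t)=|\tau|^{-1}\be_1(t_\tau)\cdot\Gamma(t)$. By Taylor expansion the $i$th integral equals
\[
\sum_{l\ge0}\frac{(-2\pi\sqrt{-1}\,i/M)^l}{l!}\sum_{\tau'}e(i\psi(t_{\tau'}))\int_{\tau'}M^l\big(\psi(t)-\psi(t_{\tau'})\big)^lg(t)e(x_0\cdot\Gamma(t))\dd t .
\]
Integration by parts bounds the last integral by $2A(\tau',x_0)$. The numbers $\psi(t_{\tau'})$ are $1/2M$-separated and lie in an interval of length $1$. The classical large sieve inequality, applied for each $l$, finishes the proof.
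\end{proof}

Below, $\lessapprox$ allows a factor $(\log R)^{C_N}$. This is $R^{o(1)}$ when $N$ grows slowly enough. Write $\eta=1/2N$, so that $L=R^\eta$.

\emph{Selection of flags.} By pigeonholing there is $X_0\subset X$ on which $A([0,1],x)\sim A_0\ge R^{-n}$, with $\sum_XA([0,1],x)^2\lessapprox A_0^2\,\#X_0$.

Let $\tau$ have length $L^{-j}=R^{-v}$, with $j<N$. Given $x$, let $x^\circ$ be the centre of the $(\ell(v,v+\eta),\tau)$-box containing $x$. By \eqref{stable}, $A(\tau',x)\sim A(\tau',x^\circ)$ for each of the $L$ children $\tau'$ of $\tau$. Sort the children into classes according to the dyadic size of $A(\tau',x^\circ)$. Those of size less than a small multiple of $A(\tau,x)/L$ contribute at most half of $A(\tau,x)$. So we may select one of the other classes, $\mathcal A(\tau,x)$, in such a way that $A(\tau,x)\lessapprox A^*(\tau,x)$, where $A^*$ is formed from the restriction of $g$ to the intervals of that class.

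For $x\in X_0$, start from $\tau_0=[0,1]$ and choose $\tau_{j+1}\in\mathcal A(\tau_j,x)$ uniformly at random. At each step record the dyadic size $A_{j+1}$ which defines the class, and the dyadic size $M_j$ of its cardinality. There are $\lessapprox1$ possible records. Fix the most likely one, with $x$ uniform in $X_0$, and let $\Omega_0$ be the set of flags $(x,\tau_N)$ which produce it. Then
\[
\#\Omega_0\gtrapprox\#X_0\prod_jM_j,\qquad A_j\lessapprox M_jA_{j+1}.
\]
Define $\gamma_j\in[0,1]$ by
\[
L^{\gamma_j}=\max\big\{1,\min\{M_j,A_j^2/(M_jA_{j+1}^2)\}\big\}.
\]
Then $A_j^2\lessapprox L^{\gamma_j}M_jA_{j+1}^2$. Let $G_R$ vanish at $0$ and have slope $\gamma_j$ on $[j\eta,(j+1)\eta]$.

\emph{Uniformisation.} There are only $K=O_N(1)$ distinct partitions $\cP(y,s)$. Pass to a subset $\Omega_1$ on which, for each partition, the dyadic size of the part of $\Omega_0$ containing a flag is constant. Then repeatedly delete any part which retains less than a proportion $\#\Omega_1/(2K\#\Omega_0)$ of its size in $\Omega_0$. At most half of $\Omega_1$ is lost. The remaining set $\Omega$ has $\#\Omega\gtrapprox\#\Omega_0$, and the parts of each of its partitions have equal sizes up to factors $\lessapprox1$.

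Let $E_R(y,s)$ be the entropy of a uniformly chosen flag of $\Omega$ conditional on $\cP(y,s)$, divided by $\log R$. Every part then has $R^{E_R(y,s)+o(1)}$ elements.

\emph{Verification.} The increment in (B2) is the conditional entropy of the finer box, given the coarser box and the interval. Further conditioning cannot increase entropy. For admissible $(y,s)$, shortening the interval changes the tiling only up to bounded overlap. These facts give (B1) and (B2) up to $o(1)$. By the Arzel\`a--Ascoli theorem, $E_R\to E$ and $G_R\to G$ uniformly along a subsequence.

A part of $\cP(0,j\eta)$ has $\lessapprox\prod_{i\ge j}M_i$ elements, and there are $\lessapprox\#X_0\prod_{i<j}M_i$ parts. By the lower bound for $\#\Omega$, both bounds are attained up to factors $\lessapprox1$. As $L^{\gamma_j}\le M_j$, this proves (B3).

Next let $v=j\eta$, and fix a part of $\cP(c(v)+\eta\bu_1,v)$. All its flags have the same $\tau$ and the same $x^\circ$, and hence the same selected class. Suppose that it contains $n_0$ parts of $\cP(c(v),v)$. Their boxes lie in a row in the direction $\be_1(t_\tau)$. So \eqref{stable} and Lemma~\ref{sieve}, applied to the restricted $g$, give $n_0A_j^2\lessapprox LM_jA_{j+1}^2$. Also $n_0\le L$, and therefore $n_0\lessapprox L^{1-\gamma_j}$. Summing over $j$ with the help of (B2) gives (B4).

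For (B5) we show by induction on $i$ that, for every flag, a bounded dilate of its box in $\cP(y^i,s_i)$ contains at least $R^{e_i-o(1)}$ points of $X$. Here $e_i$ is the sum of the first $i$ terms in (B5). Indeed, the part of $\cP(y^i,s_i)$ containing the flag contains $R^{e_i-e_{i-1}-o(1)}$ parts of $\cP(y^{i-1},s_i)$. Apply the inductive hypothesis to one flag in each. By admissibility, the points it supplies lie in bounded dilates of the boxes of these parts, and those dilates have bounded overlap. The last box is covered by $O(R^{y_1^l})$ of the slabs defining $\mathcal S(X)$, and (B5) follows.

Finally, apply Lemma~\ref{sieve} to an interval $\theta$ of length $R^{-1/2}$, with $M=R^{1/2}$ and $x_0=0$. By the Cauchy--Schwarz inequality its right side is $\lessapprox R^{-1/2}\int_\theta|g|^2$. Summing over $\theta$ and using \eqref{stable}, we find that $A_N^2\,\#\cP(c(\half),\half)\lessapprox R^{-1/2}$. Hence
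\[
A_0^2\,\#X_0\lessapprox R^{G_R(1/2)}A_N^2\,\#\Omega\le R^{G(1/2)+F(c(1/2))-1/2+o(1)},
\]
which is (B6).\qed

\subsection{Proof of Proposition~\ref{growth}}
Fix a small dyadic $\eta$, and let $s\le v$ run over its positive multiples. Put
\begin{align*}
\Delta(s,v)&=E(\ell(s,v)+\eta\bu_1,s)-E(\ell(s,v),s),\\
K(s,v)&=E(\ell(s,v),s)-E(\ell(s,v),s+\eta),
\end{align*}
and let $\iota(s,v)=K(s,v+\eta)-K(s,v)$, which is non-negative by (B2).

In the definition of $\Delta(s,v)$, replace the second argument of $E$ by $s+\eta$. By (B2) this lowers its value by at most $\iota(s,v)$. If $s<v$, the new value is at most $\Delta(s+\eta,v)$, again by (B2). If $s=v$, it is at most $\eta-G(v,v+\eta)$, by (B4). Since also $\Delta\le\eta$, we conclude that $\Delta(s,v)\le\eta-m_\eta(v,v+\eta)$. Here $m_\eta$ is the piecewise linear function which vanishes on $[0,\eta]$ and has increments
\[
m_\eta(v,v+\eta)=\Big(G(v,v+\eta)-\sum_{s\le v}\iota(s,v)\Big)_+ .
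\]
Summing, and using (B2), gives \eqref{early} for $m_\eta$ at multiples of $\eta$.

Let $p$ be a positive multiple of $\eta$. Since $K(s,s)\ge E(0,s)-E(0,s+\eta)$,
\[
G(p)-m_\eta(p)\le\eta+\sum_{s<p}\big(K(s,p)-K(s,s)\big)\le\eta+\sum_{s<p}K(s,p)-E(0,\eta)+E(0,p).
\]
Apply (B5) to the chain $0\le\ell(\eta,p)\le\ell(2\eta,p)\le\dots\le\ell(p,p)\le y\le y'$, with the $s_i$ equal to $\eta,2\eta,\dots,p,p,\half$. The result is
\[
\sum_{s<p}K(s,p)-E(0,\eta)+E(y,p)+F(y')-F(y)\le\beta+y_1' .
\]
So \eqref{mass} holds for $m_\eta$ with an error $\eta$. Let $m$ be a uniform limit of a subsequence of the $m_\eta$. Both inequalities extend from dyadic parameters by continuity.\qed

\subsection{Proof of Proposition~\ref{link}}
Rademacher's theorem gives no information on a set of positive codimension. Supermodularity supplies what is missing.

\begin{lemma}\label{blowup}
Let $\Pi\subset\R^l$, $l\ge3$, be the plane spanned by $(1,\dots,1)$ and a vector $(b_1,\dots,b_l)$ with distinct entries. Let $\mathcal K$ be an open convex cone with $\mathcal K+\Pi=\mathcal K$, and let $\mathcal U$ be an open subset of $\Pi$. Suppose that $f$ is Lipschitz on a neighbourhood of $\mathcal U$ in $\overline{\mathcal K}$, and that in its interior $\partial_i\partial_jf\ge0$ for $i\ne j$, in the sense of distributions. Then, at almost every $\xi\in\mathcal U$, every blow-up of $f$ is linear on $\overline{\mathcal K}$.
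\end{lemma}

\begin{proof}
Put $D_q=\sum_ib_i^q\partial_i$. Then $D_0$ and $D_1$ are tangent to $\Pi$, and
\[
\sum_{i<j}(b_i-b_j)^2\partial_i\partial_j=D_0D_2-D_1^2 .
\]
Take non-negative $\chi\in C_c^\infty(\mathcal K)$ and $\psi\in C_c^\infty(\mathcal U)$. For $i\ne j$ and small $\eta$ put
\[
M_{ij}(\xi,\eta)=\eta^{-1}\int\big(f(\xi+\eta z)-f(\xi)\big)\partial_i\partial_j\chi(z)\dd z\ge0 .
\]
In each term of the identity above, move one tangential derivative from $\chi$ to $f$, and then integrate by parts in $\xi$. This gives
\[
\sum_{i<j}(b_i-b_j)^2\int_\Pi M_{ij}\psi\dd\xi=\iint f(\xi+\eta z)\big(D_0\psi(\xi)D_2\chi(z)-D_1\psi(\xi)D_1\chi(z)\big)\dd z\dd\xi .
\]
Derivatives of $\chi$ have integral zero, so we may subtract $f(\xi)$ from $f(\xi+\eta z)$. The right side is therefore $O(\eta)$. Summing over dyadic $\eta$ shows that, for almost every $\xi$, $M_{ij}(\xi,\eta)\to0$ along dyadic $\eta$.

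Use countably many $\chi$ whose positivity sets cover $\mathcal K$. Every blow-up is a rescaling of one taken along dyadic $\eta$, and its mixed derivatives are non-negative measures. So at almost every $\xi$, all mixed derivatives of every blow-up vanish on $\mathcal K$. As $\mathcal K$ is convex and contains lines in the direction $(1,\dots,1)$, the blow-up has the form $\sum_if_i(z_i)$ with each $f_i$ Lipschitz on $\R$.

By Rademacher's theorem on $\Pi$, we may also assume that $\sum_if_i(u+b_iv)$ is linear in $(u,v)$. Applying $\prod_{j\ne i}(\partial_v-b_j\partial_u)$ shows that $f_i$ is a polynomial. Being Lipschitz, it is affine.
\end{proof}

We also need the discretised Furstenberg set estimate \cite[Theorem 4.1]{RW}. We state it for measures; dyadic pigeonholing reduces this form to the one for $(\delta,s)$-sets given there.

\begin{theorem}[Ren--Wang]\label{RWthm}
Let $0<\sigma\le1$, $0<\gamma\le2$ and $\epsilon>0$. There is $\epsilon'>0$ such that the following holds for small $\delta$. Let $\nu$ be a probability measure on $[0,1]^2$, and for each $z\in\operatorname{supp}\nu$ let $\nu_z$ be a probability measure on $[0,1]$. Suppose that all balls of radius $\rho\ge\delta$ satisfy $\nu(B_\rho)\le\delta^{-\epsilon'}\rho^\gamma$ and $\nu_z(B_\rho)\le\delta^{-\epsilon'}\rho^\sigma$. Then at least
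\[
\delta^{\epsilon-\sigma-\min\{\gamma,\,(\gamma+\sigma)/2,\,1\}}
\]
discs of radius $\delta$ are needed to cover $\{(\vartheta,z_1+\vartheta z_2):z\in\operatorname{supp}\nu,\ \vartheta\in\operatorname{supp}\nu_z\}$.
\end{theorem}

Regard $E$ as a function of $(-s,y_1,\dots,y_k)$. By (B2), its mixed derivatives are non-negative. The points considered in the proposition lie in the plane spanned by $(1,k,k-1,\dots,1)$ and $(0,1,\dots,1)$. The first vector is positive and the ratios of corresponding entries are distinct. After rescaling the coordinates, Lemma~\ref{blowup} therefore applies with $\mathcal K=\{y_{j+1}-y_j<s\text{ for }j<k\}$.

Thus almost everywhere each blow-up is linear, with coefficients $h_j\in[0,1]$ for $y_j$ and $-\sigma$ for $s$. By (B1)--(B3) we have $G'(s)\le\sigma\le1$. By (B2) and \eqref{early} we have $h_1\le1-\mu(v)$.

Suppose that $h_{j+1}>0$ and $G'(s)>0$, and put $\gamma=h_j+h_{j+1}$. Fix a small $\eta$ in the sequence defining the blow-up, then let $R$ be large, and put $\delta=R^{-\eta}$. We round $s$, $v$, $\eta$ and the fixed coordinates to multiples of $1/2N$. Below, $o(1)$ tends to zero when first $R\to\infty$ and then $\eta\to0$. Put
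\[
y^0=y-\eta\sum_{j+1<i\le k}\bu_i,\qquad y^u=y^0-u\eta(\bu_j+\bu_{j+1})\quad(0\le u\le1).
\]
The pairs $(y^u,s)$ and $(y^0-\eta\bu_j,s+\eta)$ are admissible.

Fix a part $W$ of $\cP(y^0,s)$, and let $t_0$ be the left endpoint of its interval. For a flag $(x,\theta)\in W$, let $z_1$ and $z_2$ be the fractional parts of $R^{-y_j}x\cdot\be_j(t_0)$ and $R^{-y_{j+1}}x\cdot\be_{j+1}(t_0)$. Let $t_1$ be the left endpoint of the interval of length $R^{-s-\eta}$ containing $\theta$, and put
\[
\vartheta=R^s\int_{t_0}^{t_1}\kappa_j\in[0,1].
\]
Let $\nu$ be the distribution of $z$ on $W$. Let $\nu_z$ be the distribution of $\vartheta$ on the part of $\cP(y^1,s)$ in $W$ determined by $z$.

The parts of $\cP(y^u,s)$ have size $\delta^{u\gamma+o(1)}\#W$. The parts of $\cP(y^1,s+u\eta)$ are smaller than those of $\cP(y^1,s)$ by a factor $\delta^{u\sigma+o(1)}$. Since $\kappa_j\sim1$, the hypotheses of Theorem~\ref{RWthm} hold.

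Now let $x,x'$ belong to flags of $W$, and put $\zeta_i(t)=(x-x')\cdot\be_i(t)$. On the interval of $W$ we have $|\zeta_i|\lesssim R^{y_i^0}$. We also have $y_{j+1}=y_j+s$, and $y^0_{j+2}\le y_{j+1}+s-\eta$ if $j+2\le n$. So \eqref{frenet} gives $\zeta_{j+1}(t)=\zeta_{j+1}(t_0)+O(\delta R^{y_{j+1}})$, and then
\[
\zeta_j(t_1)=\zeta_j(t_0)+\zeta_{j+1}(t_0)\int_{t_0}^{t_1}\kappa_j+O(\delta R^{y_j}).
\]
Consequently $(\vartheta,z_1+\vartheta z_2)$ varies by $O(\delta)$ on the intersection of $W$ with any part of $\cP(y^0-\eta\bu_j,s+\eta)$.

The parts of this partition which meet $W$ lie in $O(1)$ parts of $\cP(y^0,s)$, and each has $\delta^{h_j+\sigma+o(1)}\#W$ elements. So the set in Theorem~\ref{RWthm} is covered by $\delta^{-h_j-\sigma-o(1)}$ discs of radius $\delta$. We conclude that
\[
h_j\ge\min\Big\{h_j+h_{j+1},\ \frac{h_j+h_{j+1}+\sigma}2,\ 1\Big\}.
\]
As $h_{j+1}>0$, this means that $h_j\ge\min\{1,h_{j+1}+\sigma\}$, and \eqref{linkineq} follows.\qed

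\begin{thebibliography}{99}

\bibitem{Ca} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem{CFK} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem{CZ} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.

\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024), 1387--1418.

\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang and P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.

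\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. \textbf{29} (2019), 1886--1948.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Roy} H. Roy, \emph{A Mizohata--Takeuchi estimate for the cubic moment curve}, arXiv:2612.09672.

\bibitem{Za} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.

\end{thebibliography}

\end{document}
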